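\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\pos}{\operatorname{pos}}

\title{Bottleneck Matching for Point Sets under Rigid Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sets of $n$ points are \emph{approximately congruent} if, after a rigid
motion, they can be matched one-to-one with every matched pair at distance at
most $\eps$. In 1988 Alt, Mehlhorn, Wagener and Welzl tested this in the plane
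in time $O(n^8)$, and faster geometric matching later gave $O(n^7\log n)$. We
determine the exponent of the problem in every dimension $d\ge2$, under an
assumption on the satisfiability of Boolean formulas.

Our randomized algorithm finds the smallest $\eps$ in time $O(n^{6+\eta})$ in
the plane, for any $\eta>0$. For transformations with $k\ge3$ degrees of
freedom it takes time $O(n^{2k+\eta})$. For translations in the plane it takes
time $O(n^{2+\omega+\eta})=O(n^{4.372})$, improving the $O(n^5\log^2n)$ bound
of Efrat, Itai and Katz. The same bounds hold for the largest common point set.

We then show that an $O(n^{2k-\eta})$-time algorithm, for translations or for
rigid motions, would decide the satisfiability of arbitrary formulas of
subexponential size exponentially faster than exhaustive search. Planar
translations are the only one of these cases in which the two bounds differ,
and they agree there too if $\omega=2$.
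\end{abstract}

\section{Introduction}

When the points of a pattern stand for individual objects, such as atoms or
landmarks, a good match should pair them one-to-one. The Hausdorff distance
does not enforce this, since many points may share a nearest neighbor. The
usual alternative is the \emph{bottleneck distance}
$\min_\pi\max_{a\in A}\|a-\pi(a)\|$, where $\pi$ ranges over the bijections
from $A$ to $B$ and the norm is Euclidean. This measure is expensive to
minimize when $A$ is allowed to move, because a small motion can force the
whole correspondence to change.

We study the cost of this minimization from both sides. The first part of the
paper gives an algorithm, and the second gives a reduction which indicates that
the algorithm is essentially optimal. The background for each part follows.

\subsection{Approximate congruence}

Let $A,B\subset\reals^d$, where $d$ is fixed and $|A|=m\le n=|B|$. Let $\G$ be
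a family of transformations with $k$ degrees of freedom; thus $k=d$ for
translations and $k=d(d+1)/2$ for rigid motions. For $1\le h\le m$ put
\[
 \eps_h=\inf_{g\in\G}\ \min_{X}\ \max_{(a,b)\in X}\|g(a)-b\|,
\]
where $X\subseteq A\times B$ ranges over the matchings of size $h$. For
translations and rigid motions the infimum is attained, by compactness. The
\emph{approximate congruence problem} asks whether $\eps_n\le\eps$ when $m=n$.
The \emph{largest common point set problem} asks for the largest $h$ with
$\eps_h\le\eps$.

Alt, Mehlhorn, Wagener and Welzl~\cite{AMWW} decided approximate congruence in
the plane in time $O(n^8)$, and found the best translation in time
$O(n^6\log n)$. Efrat, Itai and Katz~\cite{EIK} reduced the latter bound to
$O(n^5\log^2n)$ by finding each augmenting path in time $O(n\log n)$. The same
device reduces the former bound to $O(n^7\log n)$. For a small pattern under
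planar translations, Henze and Jaume~\cite{HJ} obtained $O(n^2m^8)$. For rigid
motions in $\reals^3$, Amb\"uhl, Chakraborty and G\"artner~\cite{ACG} found a
largest common point set in time $O(m^{16}n^{16}\sqrt{m+n})$, and Choi and
Goyal~\cite{CG} report the bound $O(m^6n^6(m+n)^{2.5})$. These running times
led much of the subsequent work to approximation~\cite{HS,IV,CG}.

The standard approach examines the $O((mn)^k)$ cells of an arrangement in the
space of transformations, and computes or repairs a matching in each cell.
Faster algorithms for a fixed position, such as that of~\cite{CCCK}, are of
limited help here. Even linear time per cell gives $n^7$ for rigid motions of
the plane and $n^5$ for translations.

\paragraph{Our Results}
In Section~\ref{sec:alg} we compute $\eps_h$, and solve the largest common
point set problem, in time $O((mn)^{k+\eta})$ for $k\ge3$ and
$O(m^{\omega-2}(mn)^{2+\eta})$ for $k=2$. Here $\eta>0$ is an arbitrary
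constant and $\omega<2.372$ is the exponent of matrix
multiplication~\cite{ADV}. For $m=n$ the exponents compare as follows, with
logarithms and $\eta$ omitted.
\begin{center}
\begin{tabular}{lccc}
 & previous algorithm & new algorithm & conditional lower bound\\ \hline
translations in $\reals^2$ & $5$ & $2+\omega$ & $4$\\
rigid motions in $\reals^2$ & $7$ & $6$ & $6$\\
rigid motions in $\reals^3$ & $14.5$ & $12$ & $12$
\end{tabular}
\end{center}

The starting point is an idea of Efrat, Indyk and
Venkatasubramanian~\cite{EIV}. To match curves under the Fr\'echet distance,
they group the cells of an arrangement into super-cells. Few edges of their
graph change inside a super-cell, so they replace the graph by a summary on the
endpoints of these edges. We apply this idea recursively, with a matrix as the
summary. A super-cell in which $c$ edges change has a summary of order $O(c)$,
which can be processed in time $O(c^3)$. There are about $(mn/c)^k$ such
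super-cells, so for $k\ge3$ no scale costs more than the arrangement itself.
The summary is the bipartite form of the matching sketch of Assadi, Khanna, Li
and Tannen~\cite{AKLT}. Related recursions, over time or over the entries of a
matrix, appear in~\cite{Epp,Har,SM}.

\subsection{Hardness of matching under motion}

A large arrangement does not by itself rule out a fast algorithm. Conditional
lower bounds are known under translation for the discrete Fr\'echet
distance~\cite{BKN}, the Hausdorff distance~\cite{BN} and the earth mover's
distance~\cite{BSWW}. We know of none for the bottleneck distance that
approaches the running times above.

Such bounds have often been derived from the Exponential Time Hypothesis or its
strong form. These concern CNF formulas of bounded width, and a refutation was
recently announced~\cite{ETH}. We use neither. Following Abboud, Hansen,
Vassilevska Williams and Williams~\cite{AHVW} and Abboud and
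Bringmann~\cite{AB}, we reduce from formulas of unrestricted depth. The
assumption is that for no $\eta>0$ can a randomized algorithm decide the
satisfiability of De Morgan formulas with $\nu$ variables and $2^{o(\nu)}$
leaves in time $O(2^{(1-\eta)\nu})$. To our knowledge no such algorithm is
known even for formulas of arbitrary polynomial size.

\paragraph{Our Results}
In Section~\ref{sec:lb} we show that, under this assumption, approximate
congruence cannot be decided in time $O(n^{2k-\eta})$. This holds for
translations and for rigid motions in every dimension $d\ge2$. The exponent is
therefore $d(d+1)$ for rigid motions when $d\ge2$, and $2d$ for translations
when $d\ge3$. For planar translations the gap between $4$ and $2+\omega$
remains open. We borrow from Bringmann, K\"unnemann and Nusser~\cite{BKN} the
idea of encoding two indices in one coordinate of a small motion.

\section{Computing The Bottleneck Distance Under Transformations}
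\label{sec:alg}

We work on a real RAM that can find the roots of polynomials of constant degree
and do arithmetic on words of $O(\log n)$ bits. No general position is assumed.

Let $\G=\{g_x\mid x\in\reals^k\}$, $k\ge2$, be a fixed family of affine maps
whose coefficients are rational functions of $x$, with denominators that vanish
nowhere. Translations are an example, as are all affine maps. For rigid motions
we take $g_x(p)=(I-\Omega)^{-1}(I+\Omega)p+\tau$, where $x$ consists of a
vector $\tau$ and a skew-symmetric matrix $\Omega$. These maps are dense among
the orientation-preserving motions, and so give the same $\eps_h$. To allow
reflections, run the algorithm again on a mirror image of $A$.

\paragraph{The configuration space}
We treat the squared tolerance as an additional coordinate $z$. For
$e=(a,b)\in A\times B$ let $\ell_e(x)=\|g_x(a)-b\|^2$. The graph of $\ell_e$ is
a $k$-dimensional algebraic surface $\Sigma_e\subset\reals^{k+1}$ of constant
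degree. Let $G(x,z)$ be the bipartite graph formed by the pairs $e$ with
$\ell_e(x)\le z$. Then $z_h=\eps_h^2$ is the infimum of the values $z$ for
which some $G(x,z)$ has a matching of size $h$.

Our super-cells come from the following result. The polynomial exists by a
theorem of Guth~\cite{Guth}, and the algorithm is due to Agarwal, Aronov, Ezra
and Zahl~\cite{AAEZ}. The last sentence is Warren's bound~\cite{War}, applied
inside the hyperplane.

\begin{fact}\label{fact:part}
There is a constant $C\ge2$, depending only on $\G$, such that the following
holds for every sufficiently large constant $D$. Given $c>c_0(D)$ of the
surfaces $\Sigma_e$, one can compute in expected time $O(c)$ a nonzero
polynomial $P$ of degree at most $D$ such that each connected component of
$\{P\ne0\}$ meets at most $Cc/D$ of the surfaces. In the same time one obtains,
for each component, a semi-algebraic description of constant size and the list
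of surfaces meeting it. A hyperplane on which $P$ does not vanish identically
meets at most $CD^k$ components.
\end{fact}

Fix $D>C$ and define a tree as follows. A node $v$ has an open
\emph{super-cell} $\Delta_v$, a set $E_v$ of \emph{present} pairs and a
disjoint set $K_v$ of \emph{undecided} pairs, such that
\begin{equation}\label{eq:cell}
 E_v\subseteq G(x,z)\subseteq E_v\cup K_v\qquad\text{for all }(x,z)\in\Delta_v .
\end{equation}
At the root, $\Delta_v=\reals^{k+1}$, $E_v=\emptyset$ and $K_v=A\times B$. A
node with $K_v=\emptyset$ is a leaf. If $|K_v|>c_0$, let $P_v$ be given by
Fact~\ref{fact:part} for the surfaces of $K_v$. If $1\le|K_v|\le c_0$, let
$P_v$ be the product of their defining polynomials.

For each component $U$ of $\{P_v\ne0\}$ there is a child $u$ with
$\Delta_u=\Delta_v\cap U$. The set $K_u$ consists of the pairs of $K_v$ whose
surfaces meet $U$. For every other $e\in K_v$ the sign of $z-\ell_e(x)$ is
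constant on $U$, and we form $E_u$ by adding to $E_v$ the pairs for which it is
positive. This preserves~\eqref{eq:cell}. The tree has constant degree and
depth $O(\log n)$.

We build only the part of the tree that lies next to one horizontal hyperplane.
Let $Z_v$ be the projection of $\Delta_v$ on the $z$-axis. The set $\Delta_v$
is described by $O(\log n)$ polynomials of constant degree in $k+1$ variables.
Hence quantifier elimination~\cite{BPR} computes $Z_v$, as a disjoint union of
open intervals, in polylogarithmic time. Call $v$ \emph{alive at $z^+$} if
$Z_v$ contains an interval $(z,z+\delta)$ with $\delta>0$, and \emph{alive at
$z^-$} if it contains an interval $(z-\delta,z)$. The ancestors of an alive
node are alive.

\begin{lemma}\label{lem:tree}
Let $\eta>0$ and let $D$ be sufficiently large. For every $z\in\reals$:
\begin{enumerate}
\item[(a)] The sum of $|K_v|^k$ over the nodes alive at $z^+$ is
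$O((mn)^{k+\eta/2}\log n)$. The same holds at $z^-$.
\item[(b)] Some leaf $v$ alive at $z^+$ has a matching of size $h$ in $E_v$ if
and only if $z_h\le z$. The same holds at $z^-$ with the condition $z_h<z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree is finite. We may therefore choose $z'\ne z$ on the given side of $z$,
so close to $z$ that three things hold. A node $v$ is alive exactly when
$z'\in Z_v$. No $P_v$ vanishes identically on the hyperplane at height $z'$.
Finally, $z_h<z'$ if the condition in (b) holds, and $z_h>z'$ otherwise.

(a) Every proper ancestor of an internal node was split using
Fact~\ref{fact:part}. So there are at most $(CD^k)^i$ alive internal nodes at
depth $i$, and each has $1\le|K_v|\le mn(C/D)^i$. They contribute at most
$(mn)^kC^{(k+1)i}$ to the sum, and they exist only if
$i\le\log(mn)/\log(D/C)$. It suffices to choose $D$ with
$(k+1)\log C\le(\eta/2)\log(D/C)$.

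(b) If $v$ is an alive leaf, then $E_v=G(x,z')$ for some $x$,
by~\eqref{eq:cell}. A matching of size $h$ in $E_v$ thus gives $z_h\le z'$.
Conversely, suppose that $z_h<z'$. Then there is a matching $X$ of size $h$ for
which the open set $\{x\mid \ell_e(x)<z'\text{ for all }e\in X\}$ is nonempty.
Choose $x$ in this set so that no $P_v$ vanishes at $(x,z')$. This point lies
in the super-cell of a leaf $v$, which is alive and has $X\subseteq E_v$.
\end{proof}

\paragraph{From graphs to small matrices}
We cannot afford to write down $E_v$ at every node. Let $\mathbb F$ be a prime
field whose size is a large fixed power of $n$, up to a constant factor, and
choose independent random elements $w_e\in\mathbb F$ for $e\in A\times B$. For
a set $X$ of pairs, let $W(X)$ be the matrix with entry $w_e$ at each position
$e\in X$ and zero elsewhere. The rank of $W(X)$ never exceeds the size of a
maximum matching in $X$, and equals it with probability at least
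$1-m/|\mathbb F|$~\cite{Lov}.

The next lemma is essentially the sketch of~\cite{AKLT}. We prove it, with the
time bound that we need, in Appendix~\ref{app:compress}.

\begin{lemma}\label{lem:compress}
Let $M$ be a $p\times q$ matrix, $I$ a set of its rows and $J$ a set of its
columns. In time $O(pq\min(p,q)^{\omega-2})$ we can compute an integer $\mu$
and a matrix $M'$ with the following properties. The rows of $M'$ are indexed
by at most $|I|+|J|$ of the rows of $M$, including $I$. Its columns are indexed
by at most $|I|+|J|$ of the columns of $M$, including $J$. For every matrix $Y$
that vanishes outside $I\times J$,
\[ \rank(M+Y)=\mu+\rank(M'+Y). \]
\end{lemma}

Here $Y$ is cut to the shape of the matrix to which it is added. In time bounds
$\omega$ stands for any achievable exponent in $(2,3]$; the difference from the
infimum is absorbed by $\eta$.

At a node $v$ we store an integer $\mu_v$ and a matrix $M_v$ with at most
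$\min(m,2|K_v|)$ rows and $\min(n,2|K_v|)$ columns. These include the endpoints
of the pairs in $K_v$, and
\begin{equation}\label{eq:rank}
 \rank W(E_v\cup X)=\mu_v+\rank(M_v+W(X))\qquad\text{for all }X\subseteq K_v .
\end{equation}
At the root we take $\mu_v=0$ and the $m\times n$ zero matrix. For a child $u$
of $v$ we apply Lemma~\ref{lem:compress} to $M_v+W(E_u\setminus E_v)$, where
$I$ and $J$ are the endpoints of the pairs in $K_u$. We set $M_u=M'$ and
$\mu_u=\mu_v+\mu$. Since $E_u\setminus E_v$ and $K_u$ are disjoint subsets of
$K_v$, equation~\eqref{eq:rank} for $v$ implies the same equation for $u$. At a
leaf it says that $\mu_v=\rank W(E_v)$.

\paragraph{The decision procedure}
To test whether $z_h\le z$, start at the root and generate the children of
every node that is alive at $z^+$. Answer yes if some alive leaf has
$\mu_v\ge h$. The tree does not depend on the elements $w_e$. So by
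Lemma~\ref{lem:tree}(b) a positive answer is always correct, and a positive
instance is missed with probability at most $m/|\mathbb F|$. Using $z^-$ in
place of $z^+$ tests whether $z_h<z$. For $z=\eps^2$, the largest $\mu_v$ over
the leaves alive at $z^+$ is, with high probability, the size of a largest
common point set.

A node with $|K_v|=c\ge1$ has $O(1)$ children, which are generated in expected
time
\[ O\bigl(c^2\min(c,m)^{\omega-2}+\log^{O(1)}n\bigr). \]
The first term is at most $c^k$ if $k\ge3$, even with Gaussian elimination. If
$k=2$ it is at most $m^{\omega-2}c^k$. By Lemma~\ref{lem:tree}(a), the total
expected time is $(mn)^{k+\eta/2}\log^{O(1)}n$, with an additional factor
$m^{\omega-2}$ when $k=2$.

\paragraph{Minimizing the distance}
In the manner of parametric search~\cite{Meg}, we generate the nodes alive at
$z_h^+$ level by level, without knowing $z_h$. Given the alive nodes of one
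level, generate all their children $u$ and sort the finite endpoints of all the
sets $Z_u$. A binary search with $O(\log n)$ independent runs of the decision
procedure determines which endpoints exceed $z_h$. A child is alive exactly
when one of its intervals $(z',z'')$ satisfies $z'\le z_h<z''$, so we can
proceed to the next level.

There are $O(\log^2n)$ runs in all, and with high probability none errs. Even
after an error, the nodes kept on any one level are alive at a common value.
The count in the proof of Lemma~\ref{lem:tree}(a) therefore still applies.

At the end we have, with high probability, an alive leaf $v$ with $\mu_v\ge h$.
Every element of $Z_v$ is at least $z_h$, and $v$ is alive at $z_h^+$. Hence
$z_h=\inf Z_v$. We recover $E_v$ from the path to $v$ and compute a matching of
size $h$ in it in time $O(m^2n)$. By~\eqref{eq:cell} this is an optimal
correspondence. We have proved the following.

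\begin{theorem}\label{thm:alg}
For every $\eta>0$ there is a randomized algorithm that, with high probability,
computes $\eps_h$ and an optimal matching for a given $h$, or a largest common
point set for a given $\eps$. Its expected running time is $O((mn)^{k+\eta})$
if $k\ge3$, and $O(m^{\omega-2}(mn)^{2+\eta})$ if $k=2$.
\end{theorem}

\noindent{\bf Remark:} For translations and rigid motions we also obtain an
optimal motion. For the final leaf $v$, the set
$\{(g_x,z)\mid(x,z)\in\Delta_v,\ z<z_h+1\}$ is bounded, so its closure contains
a point $(g,z_h)$. Quantifier elimination finds one in polylogarithmic time.

\section{A Lower Bound}\label{sec:lb}

Fix $d\ge2$. Let $\G$ be the translations or the rigid motions of $\reals^d$,
with or without reflections, and let $k$ be the number of degrees of freedom.
Write $[N]=\{0,\dots,N-1\}$, where $N\ge2$. A \emph{block formula} $\Phi$ has
variables $y_1,\dots,y_{2k}\in[N]$, binary AND and OR gates, and $\sigma$
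leaves. Each leaf is a condition $y_j\in F$ for an explicitly given set
$F\subseteq[N]$.

\begin{theorem}\label{thm:lb}
Given a block formula $\Phi$, we can construct in time
$N(\sigma\log N)^{O(1)}$ two sets $A,B\subset\reals^d$ of
$n=O(\sigma(N+\sigma))$ points each, with rational coordinates of $O(\log n)$
bits, such that $\eps_n\le5$ if and only if $\Phi$ is satisfiable.
\end{theorem}

\begin{cor}
Suppose that approximate congruence under $\G$ can be decided in time
$O(n^{2k-\eta})$ for some $0<\eta\le1$. Then the satisfiability of a De Morgan
formula with $\nu$ variables and $\sigma\ge\nu$ leaves can be decided, in the
same model of computation, in time $2^{(1-\eta/(2k))\nu}\sigma^{O(1)}$.
\end{cor}

\begin{proof}
Push the negations to the leaves and split the variables into $2k$ blocks of at
most $\lceil\nu/(2k)\rceil$ bits. Each literal is a condition on one block.
Apply the theorem with $N=2^{\lceil\nu/(2k)\rceil}$.
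\end{proof}

The $2k$-orthogonal vectors problem, for sets of $N$ vectors in dimension $q$,
is also a block formula, with $2kq$ leaves. It would thus be solved in time
$N^{2k-\eta}q^{O(1)}$ as well.

We prove the theorem in three steps. A motion near the identity will encode $k$
integers $s_i=Ny_{2i-1}+y_{2i}$, and one long augmenting path will evaluate
$\Phi$ on them.

\subsection{From a formula to a chain}

A \emph{chain} consists of layers $V_0,\dots,V_T$ of nodes, with
$|V_0|=|V_T|=1$, and of types $i(1),\dots,i(T)\in\{1,\dots,k\}$. Each node $v$
has integer labels $\inn(v)$ and $\out(v)$. A vector $s\in\mathbb Z^k$ defines
an arc from $v\in V_{t-1}$ to $w\in V_t$ whenever
\begin{equation}\label{eq:arc}
 \inn(w)-\out(v)\ge(-1)^ts_{i(t)} .
\end{equation}
The chain \emph{accepts} $s$ if there is a path from $V_0$ to $V_T$.

\begin{lemma}\label{lem:chain}
For any integer $S\ge N^2$ we can construct a chain with $T=4\sigma$, with at
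most $N+\sigma$ nodes in each layer and labels of absolute value at most
$4\sigma S$, such that the following holds. If $\Phi$ is satisfiable, the chain
accepts some $s\in[N^2]^k$. If the chain accepts some $s$ with
$\|s\|_\infty\le S$, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Replace each leaf by a test of the form
\[ s_i\in\{\alpha N+\beta\mid\alpha\in F_1,\ \beta\in F_2\}. \]
For the leaf $y_{2i-1}\in F$ take $(F_1,F_2)=(F,[N])$, and for $y_{2i}\in F$
take $([N],F)$. A value $s_i\notin[N^2]$ fails all of its tests, and the
formula is monotone, so replacing such a value by $0$ does no harm. It
therefore suffices to build a chain that agrees with the new formula whenever
$\|s\|_\infty\le S$. We use induction on the formula. All lengths are multiples
of four, so concatenation preserves the signs in~\eqref{eq:arc}.

\smallskip\noindent{\bf Leaves.}
Take $T=4$, with all types equal to $i$. Each node has two equal labels. These
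are $0$ in $V_0$, the numbers $-\alpha N$ with $\alpha\in F_1$ in $V_1$ and in
$V_3$, the numbers $\beta\in F_2$ in $V_2$, and $N-1$ in $V_4$. The path
through $-\alpha N$, $\beta$ and $-\alpha'N$ exists exactly when
\[ \alpha N\le s_i\le\alpha N+\beta\qquad\text{and}\qquad
   \alpha'N+\beta\le s_i\le\alpha'N+N-1 . \]
These inequalities force $\alpha=\alpha'=\lfloor s_i/N\rfloor$. So they hold
exactly when $\alpha=\alpha'$ and $s_i=\alpha N+\beta$.

\smallskip\noindent{\bf AND gates.}
Identify the last node of the first chain with the first node of the second.
The merged node takes its in-label from the former and its out-label from the
latter.

\smallskip\noindent{\bf OR gates.}
Let the labels of both chains be at most $\lambda$ in absolute value, and put
$\Lambda=\lambda+2S+1$. Concatenate the chains as above, and let $v$ be the
merged node. Add a \emph{skip} node to every inner layer of the first chain and
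a \emph{done} node to every inner layer of the second. Replace $v$ by two
nodes, \emph{success} and \emph{restart}. The labels $(\inn,\out)$ are
\[
\begin{array}{ll}
\text{skip: }(\Lambda+S,\ \Lambda), &\quad \text{restart: }(\Lambda+S,\ \out(v)),\\
\text{done: }(-\Lambda+S,\ -\Lambda), &\quad \text{success: }(\inn(v),\ -\Lambda).
\end{array}
\]
By~\eqref{eq:arc}, skip and restart can be entered from every node of the
preceding layer, while skip leads only to skip or restart. Likewise, success
and done lead to every node of the next layer, while done can be entered only
from success or done. Hence a complete path through success exists exactly when
the first chain accepts. One through restart exists exactly when the second
chain accepts.

\smallskip
An OR gate adds at most one node to each layer and raises the bound on the
labels by $3S+1\le4S$. There are fewer than $\sigma$ gates, and the bounds
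follow.
\end{proof}

\subsection{From a chain to a bipartite graph}

Let $H$ be a path with vertices $0,1,\dots,6T-5$. Its edge $\{6t-6,6t-5\}$ is
called the $t$-th \emph{link}, for $1\le t\le T$. Removing the links leaves
$T+1$ pieces $H_0,\dots,H_T$. The first and last are single vertices, and the
others have six vertices each. Sort each layer by increasing out-label,
breaking ties arbitrarily, and let $\pos(v)$ be the position of $v$.

We define a bipartite graph $G_s$. At each vertex of $H_t$ we place a
\emph{copy} of every node of $V_t$. Copies at even vertices belong to $A$, and
copies at odd vertices to $B$. Only copies at consecutive vertices can be
adjacent. Across a link, two copies are adjacent if their nodes are joined by
an arc~\eqref{eq:arc}. Across any other edge of $H$, the $A$-copy of $v$ is
adjacent to the $B$-copy of $w$ if $\pos(w)\ge\pos(v)$.

\begin{lemma}\label{lem:graph}
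The graph $G_s$ has a perfect matching if and only if the chain accepts $s$.
\end{lemma}

\begin{proof}
For each odd $j<6T-5$, match every copy at $j$ with the copy of the same node
at $j+1$. Only the two copies at the ends of $H$ remain free. So a perfect
matching exists exactly when an augmenting path joins them. The copies of the
nodes on an accepting path form such an augmenting path.

Conversely, follow an augmenting path from vertex $0$. Its steps from $B$ to
$A$ use matching edges and do not change the node. A step from $A$ to $B$
either stays in the layer and does not decrease the out-label, or follows an
arc into the next layer. Let $v_t$ be the first node visited in $V_t$, and
$v_t'$ the last. Then $\out(v_{t-1})\le\out(v'_{t-1})$, and there is an arc
from $v'_{t-1}$ to $v_t$. By~\eqref{eq:arc} there is also one from $v_{t-1}$ to
$v_t$. Thus $v_0,\dots,v_T$ is an accepting path.
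\end{proof}

We describe both kinds of adjacency by numbers. Each copy $c$ receives an
integer $\lambda_f(c)$ for each edge $f$ of $H$ at its vertex. Let $a\in A$ and
$b\in B$ be copies of $v$ and $w$ at the two ends of $f$. If $f$ is a link, put
$\lambda_f(a)=\out(v)$ and $\lambda_f(b)=\inn(w)$. Otherwise put
\[ \lambda_f(a)=(2S+1)\pos(v),\qquad \lambda_f(b)=(2S+1)\pos(w)+S . \]
In the second case $\lambda_f(b)-\lambda_f(a)$ is at least $S$ if $a$ and $b$
are adjacent, and at most $-S-1$ if they are not. Let $L$ be the maximum of $S$
and all the $|\lambda_f(c)|$.

\subsection{From the graph to point sets}

Put $R=60\sigma$. From now on, implicit constants depend only on $d$. We draw
$H$ so that all links of one type lie on a common line. The drawing is
constructed in Appendix~\ref{app:track}.

\begin{lemma}\label{lem:track}
There are points $p_1,\dots,p_k$, unit vectors $u_1,\dots,u_k$ and a drawing of
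$H$ in $\reals^d$ with the following properties. The $p_i$ and the vertices have
norm at most $R-1$, and each of these points and vectors is computed by $O(1)$
arithmetic operations and square roots.
\begin{enumerate}
\item[(a)] Consecutive vertices are at distance $5$, and other pairs are at
distance at least $6$. The angle at each inner vertex is bounded away from $0$
and $\pi$ by a constant.
\item[(b)] The $t$-th link lies on the line $p_{i(t)}+\reals u_{i(t)}$. The
vector from its even end to its odd end is $-5(-1)^tu_{i(t)}$.
\item[(c)] For every $\xi\in\reals^k$ there are a vector $\tau$ and a
skew-symmetric matrix $\Omega$, both of norm $O(R^2\|\xi\|)$, with
$\langle u_i,\tau+\Omega p_i\rangle=\xi_i$ for all $i$. For translations,
$\Omega=0$.
\end{enumerate}
\end{lemma}

The parameters of the construction are
\[ S=C_1C_2N^2R^3,\qquad \gamma=\gamma_0/L^2,\qquad \rho=C_1N^2R^3\gamma . \]
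Here $C_1$ and $C_2$ are positive integer constants fixed below, and
$\gamma_0>0$ is a sufficiently small rational constant, chosen last. Note that
$\rho\le S\gamma\le L\gamma\le\gamma_0$.

\paragraph{The body}
For an edge $f$ of $H$, let $u_f$ be the unit vector from its even end to its
odd end. A copy $c$ whose vertex is drawn at $p$ becomes the point
$p+\gamma o_c$, where for each edge $f$ at that vertex
\[
 \langle o_c,u_f\rangle=
 \begin{cases}-\lambda_f(c)&\text{if }c\in A,\\
 -\lambda_f(c)-\frac14&\text{if }c\in B.\end{cases}
\]
We take $o_c$ in the span of these one or two vectors $u_f$. By
Lemma~\ref{lem:track}(a) it exists and has norm $O(L)$. We then round each
point, moving it by at most $\gamma/100$. These points form the \emph{body},
which lies within distance $R$ of the origin. Two copies at the same vertex
have different numbers on an edge that is not a link, so the points are
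distinct.

Call a motion $g$ \emph{small} if $\|g(p)-p\|\le S\gamma$ whenever
$\|p\|\le R$. Its \emph{readings} are the numbers
$r_i(g)=\langle u_i,g(p_i)-p_i\rangle/\gamma$, which lie in $[-S,S]$. Let
$G(g)$ be the graph on the body in which $a\in A$ and $b\in B$ are adjacent if
$\|g(a)-b\|\le5$.

\begin{lemma}\label{lem:read}
Let $g$ be small and let $s\in\mathbb Z^k$.
\begin{enumerate}
\item[(a)] If $|r_i(g)-s_i|\le1/20$ for all $i$, then $G_s\subseteq G(g)$.
\item[(b)] If $|r_i(g)-s_i|\le1/2$ for all $i$, then $G(g)\subseteq G_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:track}(a), only copies at consecutive vertices can be
adjacent in $G(g)$. Let $f$ be an edge of $H$ with even end $p$, and let
$a\in A$ and $b\in B$ be copies at its ends. Write the linear part of $g$ as
$I+E$. Smallness gives $\|E\|\le2S\gamma/R$. Before rounding,
\[ b-g(a)=5u_f+w,\qquad w=-(g(p)-p)+\gamma(o_b-o_a)-\gamma Eo_a . \]
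Here $\|w\|=O(L\gamma)$, and the last term of $w$ has norm $O(L^2\gamma^2)$.
Also $\|5u_f+w\|=5+\langle u_f,w\rangle+O(\|w\|^2)$ and
$L^2\gamma^2=\gamma_0\gamma$. Including the rounding, we obtain
\begin{equation}\label{eq:dist}
 \|b-g(a)\|=5+\gamma\bigl(\lambda_f(a)-\lambda_f(b)-\tfrac14+q_f+\theta\bigr),
 \qquad|\theta|\le\tfrac1{20},
\end{equation}
where $q_f=-\langle u_f,g(p)-p\rangle/\gamma\in[-S,S]$.

If $f$ is not a link, then $\lambda_f(b)-\lambda_f(a)$ is at least $S$ or at
most $-S-1$. By~\eqref{eq:dist}, the graphs $G(g)$ and $G_s$ agree across $f$.

Now let $f$ be the $t$-th link and let $i=i(t)$. Then $p=p_i+xu_i$ with
$|x|\le2R$. Since $I+E$ is orthogonal,
$\langle u_i,Eu_i\rangle=-\|Eu_i\|^2/2$. Hence
\[ \langle u_i,g(p)-p\rangle=\gamma r_i(g)+x\langle u_i,Eu_i\rangle
   =\gamma r_i(g)+O(S^2\gamma^2). \]
As $u_f=-(-1)^tu_i$, this gives $|q_f-(-1)^tr_i(g)|\le1/20$. Consider the
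integer $j=\lambda_f(b)-\lambda_f(a)-(-1)^ts_i$. The copies are adjacent in
$G_s$ exactly when $j\ge0$. In case (a), if $j\ge0$, the bracket
in~\eqref{eq:dist} is at most $-\frac14+\frac3{20}<0$. In case (b), if
$j\le-1$, it is at least $1-\frac14-\frac12-\frac2{20}>0$.
\end{proof}

\paragraph{The anchors}
It remains to exclude motions that are not small. Fix $d+1$ affinely
independent integer points such that the distances among these points and the
origin differ from each other, and from zero, by more than $5$. A sufficiently
large multiple of a rational configuration with distinct distances will do.
Multiply the points by $R$ to obtain $z_1,\dots,z_{d+1}$, and let $z_0=0$. Let
$\ee_1,\dots,\ee_d$ be the standard basis. For $1\le j\le d+1$ and
$1\le l\le d$, add the points $z_j\pm\rho\ee_l$ to $A$ and the points
$z_j\pm5\ee_l$ to $B$. The points added for $j$ form \emph{group} $j$, and the
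body is group $0$. Each group $j$ lies within distance $R$ of $z_j$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
The sets have the same size $n=O(\sigma(N+\sigma))$, and $n\ge\max(N,\sigma)$.
The numbers $L$ and $1/\gamma$ are polynomial in $N\sigma$. This gives the
bounds on the coordinates and on the construction time.

Suppose that $\Phi$ is satisfiable, and let the chain accept $s\in[N^2]^k$.
Apply Lemma~\ref{lem:track}(c) with $\xi=\gamma s$, and put
$g(p)=\exp(\Omega)p+\tau$. This motion belongs to $\G$. For skew-symmetric
$\Omega$ we have $\|\exp(\Omega)-I\|\le\|\Omega\|$. So $g$ moves every point
within distance $R$ of some $z_j$ by $O(N^2R^3\gamma)$, and we fix $C_1$ so
that this is at most $\rho$. In particular $g$ is small. Since
$\|\exp(\Omega)-I-\Omega\|\le\|\Omega\|^2/2$, we also have
\[ |r_i(g)-s_i|=O(N^4R^5\gamma)=O(\gamma_0), \]
which is at most $1/20$. By Lemmas~\ref{lem:graph} and~\ref{lem:read}(a), the
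body has a perfect matching in $G(g)$. We match $z_j\pm\rho\ee_l$ with
$z_j\pm5\ee_l$. These points are at distance $5-\rho$ before the motion, and so
at distance at most $5$ after it. Thus $\eps_n\le5$.

Conversely, suppose that a motion $g$ admits a perfect matching with all
distances at most $5$. We first show that the matching stays inside the groups.
Take points of $B$ in two groups $i\ne j$, and let their partners lie in groups
$i'$ and $j'$. As $g$ is an isometry, $\|z_i-z_j\|$ and $\|z_{i'}-z_{j'}\|$
differ by at most $4R+10<5R$. Hence $\{i',j'\}=\{i,j\}$. Keeping the first
point and taking the second from a third group shows that $i'=i$.

It follows that for $j\ge1$ every point $z_j\pm5\ee_l$ is within distance
$5+\rho$ of $g(z_j)$. So every coordinate of $g(z_j)-z_j$ is at most $\rho$ in
absolute value. A point of norm at most $R$ is an affine combination of
$z_1,\dots,z_{d+1}$ with coefficients $O(1)$. Therefore $g$ moves it by at most
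$C_2\rho=S\gamma$, for a suitable constant $C_2$, and $g$ is small. Let $s_i$
be an integer nearest to $r_i(g)$, so that $\|s\|_\infty\le S$. By
Lemma~\ref{lem:read}(b), the graph $G_s$ has a perfect matching.
Lemmas~\ref{lem:graph} and~\ref{lem:chain} now show that $\Phi$ is satisfiable.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:compress}}\label{app:compress}

Consider the block of $M$ that lies outside the rows $I$ and outside the
columns $J$. Let $\mu$ be its rank, and choose a nonsingular $\mu\times\mu$
submatrix $M_0$ of this block. The Schur complement of $M_0$ in $M$ has the
form
\[ M_1=\begin{pmatrix}P&Q\\ Q'&0\end{pmatrix}, \]
where $P$ occupies $I\times J$. The last block is zero by the choice of $\mu$.
The matrix $Y$ vanishes on all rows and columns that meet $M_0$. Hence the
Schur complement of $M_0$ in $M+Y$ is $M_1+Y$, and
$\rank(M+Y)=\mu+\rank(M_1+Y)$.

The block $Q$ has $|I|$ rows, so at most $|I|$ of its columns span all the
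others. Delete the other columns of $Q$, together with the zeros below them.
Since $Y$ affects only $P$, the rank of $M_1+Y$ does not change. In the same
way keep at most $|J|$ rows of $Q'$. The result is $M'$.

A nonsingular submatrix of maximum order in a $p\times q$ matrix, and with it a
row basis and a column basis, can be found in time
$O(pq\min(p,q)^{\omega-2})$~\cite{IMH}. The Schur complement needs one
inversion of order $\mu\le\min(p,q)$ and two products with inner dimension
$\mu$. These fit in the same bound.\qed

\section{Proof of Lemma~\ref{lem:track}}\label{app:track}

We begin with a periodic drawing in the plane of $\ee_1$ and $\ee_2$. Vertices
$0,\dots,11$ are drawn at
\[
\begin{array}{llllll}
(0,0),&(5,0),&(5,5),&(9,8),&(14,8),&(18,5),\\
(18,0),&(13,0),&(13,-5),&(17,-8),&(22,-8),&(26,-5),
\end{array}
\]
and vertex $j+12$ is vertex $j$ translated by $(26,0)$. Every edge has length
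$5$, and no two consecutive edges are parallel. Comparing the five rows shows
that nonconsecutive vertices are at distance at least $\sqrt{50}>7$. All
vertices have norm at most $53\sigma$. The links lie on the first axis. From
the even end to the odd end, the $t$-th link points along $\ee_1$ for odd $t$
and along $-\ee_1$ for even $t$.

Next we choose $k$ lines close to this axis. Let $\delta=\delta_0/R$ for a
small rational constant $\delta_0>0$. Each line is given by a point $p$ and a
direction $\tilde u$, which is normalized to give $u$.
\[
\begin{array}{llll}
p&\tilde u&\text{range}&\langle\tilde u,\tau+\Omega p\rangle\\ \hline
0&\ee_1&&\tau_1\\
0&\ee_1+\delta\ee_j&2\le j\le d&\tau_1+\delta\tau_j\\
\delta\ee_l&\ee_1&2\le l\le d&\tau_1+\delta\Omega_{1l}\\
\delta\ee_l&\ee_1+\delta\ee_j&2\le l<j\le d&
 \tau_1+\delta\tau_j+\delta\Omega_{1l}+\delta^2\Omega_{jl}
\end{array}
\]
For translations we use the first two rows, which give $d$ lines. For rigid
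motions we use all four, which give $d(d+1)/2$ lines. The last column is a
triangular system in the unknowns $\tau_1$, $\delta\tau_j$, $\delta\Omega_{1l}$
and $\delta^2\Omega_{jl}$. The equations in (c) prescribe the right-hand sides
$\|\tilde u_i\|\xi_i$, so each of these unknowns is $O(\|\xi\|)$. Since
$\delta^{-2}=O(R^2)$, this proves (c).

Move each endpoint $x\ee_1$ of the $t$-th link to $p_{i(t)}+xu_{i(t)}$. It
moves by at most $\delta+R\delta\le2\delta_0$, and (b) now holds. The vertices
congruent to $3$ or $4$ modulo $6$ stay where they are.

Every remaining vertex $v$ has one neighbor that stayed and one that is an end
of a link. Originally these neighbors were at distance $\sqrt{80}$. Let $v'$
and $v''$ be their present positions and $c$ their midpoint. Let $w$ be the
component of $v-c$ orthogonal to $v'-v''$. Move $v$ to
\[ c+\sqrt{25-\|v'-v''\|^2/4}\ \frac{w}{\|w\|}, \]
which is at distance $5$ from both neighbors. At the original positions of $v'$
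and $v''$ we have $\|w\|=\sqrt5$, and the expression is smooth and equals $v$.
Up to translation there are only four such configurations. Hence every vertex
moves by $O(\delta_0)$, independently of $\sigma$. For a sufficiently small
$\delta_0$, property (a) and the bound on the norms follow.\qed

\end{document}
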